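\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assR}{Assumption R}
\newtheorem*{assE}{Assumption E}
\newtheorem*{assC}{Assumption C}
\newtheorem*{assD}{Assumption D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dep}{\mathsf n}

\begin{document}

\title[Time-uniform transportation inequalities for SDEs with jumps]{Time-uniform transportation inequalities for non-globally dissipative SDEs with jumps via currents and coupling}
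\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove transportation inequalities on the path space of SDEs with multiplicative Gaussian and Poissonian noise, with constants independent of the time horizon. They require only a coupling of solutions with different initial points. If the jumps are bounded, we obtain a Talagrand-type inequality for displacements above a fixed threshold, and hence a time-independent $W_1H$ inequality for the uniform metric. The latter appears to be new even under global dissipativity. For unbounded jumps the optimal loss is logarithmic in time. For elliptic jump diffusions we characterize the drifts for which our inequalities hold, and we show that the critical threshold in the uniform metric is the maximal size of a jump.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the law of the whole trajectory of an $\R^d$-valued solution to
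\begin{equation}\label{sde}
dX_t=b(X_t)dt+\sigma(X_t)dW_t+\int_U g(X_{t-},u)\widetilde N(dt,du)\,.
\end{equation}
Here $W$ is a Brownian motion and $\widetilde N$ is an independent compensated Poisson random measure with $\sigma$-finite intensity $dt\,\nu(du)$. The following two conditions are in force throughout.

\begin{assR} (Regularity) The drift $b$ is continuous, $\sigma$ is bounded, and for some $L\ge0$ and all $x,y$,
\begin{gather*}
\langle b(x)-b(y),x-y\rangle\le L|x-y|^2,\\
\|\sigma(x)-\sigma(y)\|_{HS}^2+\int_U|g(x,u)-g(y,u)|^2\nu(du)\le L|x-y|^2 .
\end{gather*}
\end{assR}

\begin{assE} (Exponential moment) We have $|g(x,u)|\le g_\infty(u)$, where $\beta(\lambda):=\int_U(e^{\lambda g_\infty}-\lambda g_\infty-1)\,d\nu$ is finite for some $\lambda>0$.
\end{assE}

Then \eqref{sde} has a unique strong solution \cite{GK}, which is a strong Markov process. Let $(p_t)$ be its semigroup, $\PP_x$ its law on the Skorokhod space $\DD=\DD([0,\infty);\R^d)$ with canonical filtration $(\F_t)$, and $\PP_{x,T}$ its law on $[0,T]$. Let $\varphi_t$ be the flow of the equation $\dot x=b(x)$. We write $H$ for the relative entropy, $W_1$ for the $L^1$-Wasserstein distance on $\R^d$, and $W_{1,L^p}$ for the $L^1$-Wasserstein distance on paths equipped with the norm of $L^p([0,T])$. Put
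\[
\Lambda(\lambda):=\lambda^2+\beta(\lambda),\qquad \alpha(r):=\sup_{\lambda\ge0}\{\lambda r-\Lambda(\lambda)\},\qquad \theta(r):=r\log(1+r),
\]
and let $a\in[0,\infty]$ be the $\nu$-essential supremum of $g_\infty$. The function $\alpha$ is a convex increasing bijection of $\R_+$ and is of order $r^2$ near zero. It is comparable with $\theta$ if $0<a<\infty$.

For globally dissipative diffusions without jumps, Djellout, Guillin and Wu \cite{DGW} proved Talagrand's inequality $T_2$ on $L^2([0,T])$ with a constant independent of $T$; see \cite{Ust} for the uniform metric. Poissonian tails rule out $T_2$ for general jump equations. For these, Wu \cite{Wu} and Ma \cite{Ma} obtained, again under global dissipativity, inequalities which for $T\ge1$ amount to
\begin{equation}\label{old}
T\,\alpha\big(c\,W_{1,L^1}(Q,\PP_{x,T})/T\big)\le H(Q|\PP_{x,T})\,.
\end{equation}
They also treated the uniform metric, but with deviation functions that degenerate as $T\to\infty$.

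Majka \cite[Theorem 2.1]{Majka} replaced global dissipativity by three hypotheses. These are Malliavin differentiability, a coupling that is Lipschitz with respect to the initial point, and a second coupling that controls perturbations of the drift. He verified them for drifts dissipative at infinity in the presence of a non-degenerate additive Brownian noise \cite[Corollary 2.9]{Majka}. His method gives no improvement for the uniform metric \cite[Remark 2.11]{Majka}. Couplings are now available for wider classes of L\'evy noise \cite{LW,LMW}. Among recent results for non-globally dissipative diffusions without jumps, Monmarch\'e \cite{Mon} deduces concentration from contractivity in $W_1$, and Lu \cite{Lu} proves time-uniform log-Sobolev inequalities for the marginals of Langevin dynamics.

We show that a weak form of the first coupling hypothesis of \cite{Majka} is enough, and that it yields much more than \eqref{old}. For bounded jumps the deviation function can be moved inside the time integral and, above a threshold, inside the expectation, as in $T_2$. Below the threshold we obtain weak transport costs in the sense of \cite{Marton,GRST}. Weak inequalities were known for uniformly mixing and certain other dependent sequences \cite{Marton,Samson,Win} and for Poisson point processes \cite{GHP}. Dimension-free concentration for the supremum metric was studied for product measures in \cite{BH}. We know of no earlier time-independent inequality in the uniform metric for \eqref{sde} with jumps.

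The difficulty is that multiplicative noise can amplify one small discrepancy between two solutions to an arbitrary size. Over a long time this eventually happens, so the usual adapted couplings are of no direct use. We represent a perturbation of $\PP_x$ as the divergence of a current which moves paths only by a bounded distance, and then obtain a non-adapted coupling by following the current.

\section{Main results}

Fix $p\in[1,\infty]$. For two paths $X,Y$ and an integer $k\ge1$, let
\[
D_k=D_k(X,Y):=\|X-Y\|_{L^p([k-1,k])}\,,
\]
with the supremum norm if $p=\infty$. For paths on $[0,T]$ the window is intersected with $[0,T]$. The constants $C,c>0$ may change from line to line. They never depend on initial points, on $T$, or on the measure being transported.

\begin{assC} (Coupling) There are couplings $\Pi_{x,y}$ of $\PP_x$ and $\PP_y$, measurable in $(x,y)$, under which
\begin{equation}\label{C}
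\E D_k\le Ce^{-ck}(1+|x-y|),\qquad k\ge1 .
\end{equation}
Moreover, given both paths up to an integer time $k$, their continuations have the laws $\PP_{X_k}$ and $\PP_{Y_k}$, respectively.
\end{assC}

\begin{theorem}\label{main}
Suppose that Assumption C holds. There are constants $c,C,R>0$ such that the following is true for all $x\in\R^d$, all $T>0$ and all probability measures $Q$ on $\DD([0,T];\R^d)$.
\begin{enumerate}
\item There is a coupling $(X,Y)$ of $\PP_{x,T}$ and $Q$ with
\begin{equation}\label{main1}
\sum_k\alpha(c\,\E D_k)\le H(Q|\PP_{x,T})\,.
\end{equation}
\item If $a<\infty$, there is a coupling $(X,Y)$ of $\PP_{x,T}$ and $Q$ with
\begin{equation}\label{main2}
\sum_k\E\Big[\theta\big((D_k-R)_+\big)+\theta\big(\E[D_k|X]\big)+\theta\big(\E[D_k|Y]\big)\Big]\le C\,H(Q|\PP_{x,T})\,.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that Assumption C holds.
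\begin{enumerate}
\item The inequality \eqref{old} holds for all $T\ge1$.
\item If $\mu=\delta_xp_T$ or if $\mu$ is invariant, then $\alpha(cW_1(\eta,\mu))\le H(\eta|\mu)$ for all $\eta$. Furthermore,
\begin{equation}\label{log}
\alpha\big(c\,W_{1,L^\infty}(Q,\PP_{x,T})/\log(3+T)\big)\le H(Q|\PP_{x,T})\,.
\end{equation}
\item If $a<\infty$ and $p=\infty$, then
\begin{equation}\label{unif}
\theta\big(W_{1,L^\infty}(Q,\PP_{x,T})\big)\le C\,H(Q|\PP_{x,T})\,.
\end{equation}
\item Let $a<\infty$ and let $F$ be a measurable functional of the path on $[0,T]$. Suppose that $p=\infty$ and $F$ is $1$-Lipschitz for the uniform norm, or that $p\ge2$ and $F$ is convex and $1$-Lipschitz on $L^2([0,T])$. Then $\PP_x(|F-\E_xF|>r)\le2e^{-c\theta(r)}$ for all $r>0$.
\end{enumerate}
\end{corollary}

\begin{remark}
Condition (2.3) of \cite{Majka}, with an exponentially decaying rate, gives Assumption C with $p=1$. Thus the drift perturbation condition (2.4) of that paper and Malliavin differentiability are not needed. The additive term $1$ in \eqref{C} is allowed for every $\nu$, whereas in \cite[Remark 6.1]{Majka} it requires $\nu$ to be finite. Under global dissipativity the synchronous coupling gives Assumption C with $p=\infty$. Hence \eqref{log} and \eqref{unif} also improve the dependence on $T$ in \cite[Theorem 2.11]{Wu} and \cite[Theorem 2.8]{Ma}.
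\end{remark}

For non-degenerate noise, Assumption C reduces to a property of the drift.

\begin{assD} (Contractivity at large scales) For some integer $n\ge1$ and some $A>0$ we have $|\varphi_n(x)-\varphi_n(y)|\le\frac12|x-y|+A$ for all $x,y$.
\end{assD}

This is weaker than dissipativity at infinity. Indeed, if $\langle b(x)-b(y),x-y\rangle\le-c|x-y|^2$ for $|x-y|\ge A$, then $|\varphi_t(x)-\varphi_t(y)|\le\max(A,e^{-ct}|x-y|)$. We consider two kinds of non-degeneracy.
\begin{itemize}
\item[(N1)] The matrix $\sigma\sigma^T$ is uniformly positive definite.
\item[(N2)] On some set $U_0\subset U$ we have $g(x,u)=g_0(u)$, and the image of $\nu|_{U_0}$ under $g_0$ has a non-zero absolutely continuous part.
\end{itemize}

\begin{theorem}\label{equiv}
Under (N1) or (N2), Assumption D is equivalent to Assumption C, for any $p\in[1,\infty]$. Under (N1), both are also equivalent to \eqref{old} holding for some $c>0$ and all $x$, $Q$ and $T\ge1$.
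\end{theorem}

So for elliptic equations with bounded jumps, \eqref{old} already implies \eqref{main2} and \eqref{unif}. In this case we can also identify the threshold.

\begin{theorem}\label{thr}
Suppose that (N1) and Assumption D hold and that $a<\infty$. Then \eqref{main2} holds for every $R>a$ if $p=\infty$, and for every $R>0$ if $p<\infty$, with $C$ depending on $R$.
\end{theorem}

The next statement shows that the results for the uniform metric are sharp.

\begin{proposition}\label{sharp}
Let $p=\infty$. In (1) and (2), take $d=1$, $b(x)=-x$ and $\sigma=1$.
\begin{enumerate}
\item If $\nu(U)=1$ and $g\equiv a>0$, then \eqref{main2} fails for every $R<a$.
\item For every $(\nu,g_\infty)$ as in Assumption E with $a=\infty$, there is a coefficient $g=g(u)$ with $|g|\le g_\infty$ for which \eqref{unif} fails and \eqref{main2} fails for all $R$. If $\nu(g_\infty\ge r)=e^{-r}$, then the logarithm in \eqref{log} cannot be replaced with $o(\log T)$.
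\item Assumption D and $a<\infty$ alone do not imply \eqref{unif}.
\end{enumerate}
\end{proposition}

\begin{remark}
Our constants may depend on the dimension, and we do not recover the explicit values given in \cite{Majka}. We always take $b$ to be one-sided Lipschitz. The endpoints in Theorem \ref{thr}, namely $R=a$ for $p=\infty$ and $R=0$ for $p<\infty$, are not decided here.
\end{remark}

Section \ref{s3} contains the basic estimates and the proof of Theorem \ref{equiv}. The currents are constructed in Section \ref{s4}, and the remaining results are proved in Section \ref{s5}. All the constructions use only strong solutions, densities and regular conditional laws. We choose these jointly measurable in their parameters, so that the constructions can be applied conditionally on the past.

\section{Couplings for jump diffusions}\label{s3}

Call a random variable $w\ge0$ \emph{$\Lambda$-bounded} if $\log\E e^{\lambda w}\le C+\Lambda(C\lambda)$ for all $\lambda\ge0$. Such a variable has bounded moments of all orders. By H\"older's inequality, the property is preserved by linear combinations with non-negative coefficients of bounded sum. It is also preserved by adding a constant. The first lemma is a weighted Pinsker inequality as in \cite{BV,Goz}.

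\begin{lemma}\label{pinsker}
If $w$ is $\Lambda$-bounded under $P$, then $\int w\,d|Q-P|\le C\alpha^{-1}(H(Q|P))$.
\end{lemma}

\begin{proof}
Let $Q=qP$ and let $\psi$ be the function $w\operatorname{sign}(q-1)$ minus its $P$-mean. For $\lambda$ below a small constant, Taylor's formula gives $\log\E e^{\lambda\psi}\le C\lambda^2$. For larger $\lambda$ we have $\log\E e^{\lambda\psi}\le C+\lambda\E w+\Lambda(C\lambda)$, and the first two terms are at most $C\lambda^2$. Hence $\log\E e^{\lambda\psi}\le\Lambda(C\lambda)$ for all $\lambda\ge0$. The entropy inequality now gives $\lambda\int w\,d|Q-P|\le H(Q|P)+\Lambda(C\lambda)$, and we optimize over $\lambda$.
\end{proof}

\begin{lemma}\label{basic}
(1) Under $\PP_x$, the variable $\sup_{t\le n}|X_t-\varphi_t(x)|$ is $\Lambda$-bounded for each fixed $n$. Moreover, $\E\sup_{t\le s}|X_t-\varphi_t(x)|^2\le C_0s$ for $s\le1$.

(2) Let $d\zeta=(\xi+w)dt+dM$, where $\langle\zeta,\xi\rangle\le L|\zeta|^2$ and $M$ is a stochastic integral with respect to $(W,\widetilde N)$ with $\operatorname{tr}d\langle M\rangle\le L|\zeta|^2dt$. Then for $s\le n$,
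\[
\E\sup_{t<s}(|\zeta_t|-|\zeta_0|)_+^2\le C_n\Big(s\,\E|\zeta_0|^2+\E\Big(\int_0^s|w_t|dt\Big)^2\Big).
\]
\end{lemma}

\begin{proof}
The function $V(z)=(\varepsilon^2+|z|^2)^{1/2}$ is $1$-Lipschitz and satisfies
\[
V(z+y)\le V(z)+\langle\nabla V(z),y\rangle+\frac{|y|^2}{2V(z)}\,.
\]

(1) Take $\varepsilon=1$ and $V_t=V(X_t-\varphi_t(x))$. It\^o's formula gives $dV_t\le CV_tdt+dM'_t$, where the martingale $M'$ has a bounded Brownian integrand and a Poissonian integrand bounded by $g_\infty$. Hence $\log\E e^{\lambda M'_n}\le Cn\Lambda(\lambda)\le\Lambda(C_n\lambda)$. Gronwall's lemma and Doob's inequality for $e^{\lambda M'/2}$ give the first claim. The second follows from It\^o's formula for $|X_t-\varphi_t(x)|^2$ and the Burkholder and Gronwall inequalities.

(2) Now $dV(\zeta)\le(2L|\zeta|+|w|)dt+dM'$ with $d\langle M'\rangle\le L|\zeta|^2dt$. Localize, apply Doob's inequality, let $\varepsilon\to0$ and use Gronwall's lemma.
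\end{proof}

Part (2) applies in particular to the difference of two solutions driven by the same noise. Put $\omega_k:=\sup_{k-1\le t\le k}|X_t-\varphi_t(X_0)|$.

\begin{lemma}\label{moments}
Assumption C implies Assumption D. Under Assumption D, the variables $\omega_k$ are $\Lambda$-bounded uniformly in $k$, and
\begin{equation}\label{flow}
|\varphi_t(x)-\varphi_t(y)|\le C+Ce^{-ct}|x-y|\,.
\end{equation}
Under Assumption C, the couplings $\Pi_{x,y}$ satisfy
\begin{equation}\label{C2}
\|D_k\|_2\le Ce^{-ck}(1+|x-y|)\,.
\end{equation}
\end{lemma}

\begin{proof}
The map $\varphi_s$ is $e^{Ls}$-Lipschitz. By Lemma \ref{basic}(1), any coupling therefore satisfies $\E|X_n-Y_n|\le e^L\E|X_t-Y_t|+C$ for $t\in[n-1,n]$. Integrating in $t$ and using that lemma again, we get $|\varphi_n(x)-\varphi_n(y)|\le e^L\E D_n+C_n$. For large $n$, \eqref{C} gives Assumption D.

Iterating Assumption D gives \eqref{flow}. The variables
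\[
\xi_m:=\sup_{s\le n}|X_{(m-1)n+s}-\varphi_s(X_{(m-1)n})|
\]
are uniformly $\Lambda$-bounded, and $e_m:=|X_{mn}-\varphi_{mn}(x)|$ satisfies $e_m\le e_{m-1}/2+A+\xi_m$. Hence $\omega_k\le C+C\sum_{i\le m}2^{i-m}\xi_i$ with $m=\lceil k/n\rceil$, which is $\Lambda$-bounded.

It follows that $\|D_k\|_4\le C(1+|x-y|)$. Since $\|D_k\|_2\le\|D_k\|_1^{1/3}\|D_k\|_4^{2/3}$, we obtain \eqref{C2}.
\end{proof}

Under (N1) we use two standard devices. First, as in \cite{PW} and \cite[Lemma 4.1]{Majka}, we replace $\sigma\,dW$ with $\lambda_0\,dB+(\sigma\sigma^T-\lambda_0^2I)^{1/2}dW'$, where $\lambda_0>0$ is small and $B,W'$ are independent Brownian motions. This preserves the laws $\PP_x$ and Assumption R. Suppose $Y$ starts from $y$ and solves \eqref{sde} with an additional adapted drift $h$. Girsanov's theorem for $B$, with localization and lower semicontinuity of the entropy, gives
\begin{equation}\label{girs}
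H(\operatorname{Law}(Y)|\PP_y)\le C\,\E\int|h_t|^2dt\,.
\end{equation}

Second, as in \cite{Wang}, we say that $Y$ is \emph{steered} to $X$ on $[s,s+l]$ if it solves the same equation as $X$, with the same noise and with the additional drift $h_t=-(Y_t-X_t)/(s+l-t)$. In the differential of
\[
\zeta_t:=-l\,h_t=\frac{l\,(Y_t-X_t)}{s+l-t}
\]
the singular terms cancel, so Lemma \ref{basic}(2) applies to $\zeta$ with $w=0$. Thus $\E\sup|h|^2\le C_l\E|Y_s-X_s|^2$, and $Y$ meets $X$ at time $s+l$. From then on we put $Y=X$. Note that $|Y-X|\le|\zeta|$.

\begin{proof}[Proof of Theorem \ref{equiv}]
We first show that for every $r>0$,
\begin{equation}\label{doeblin}
\sup_{|x-y|\le r}\|\delta_xp_1-\delta_yp_1\|_{TV}<1\,,
\end{equation}
where total variation is normalized to be at most one. Under (N1), steering on $[0,1]$ and \eqref{girs} give $H(\delta_xp_1|\delta_yp_1)\le Cr^2$. This implies \eqref{doeblin}, because $\|\mu-\mu'\|_{TV}\le1-\frac12e^{-H(\mu|\mu')}$.

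Under (N2) we argue in the spirit of \cite{Maj17,LW}. The noise contains an additive compound Poisson process whose jump law has a density. Choose $\varepsilon>0$ such that translations by at most $2\varepsilon$ change this law by at most $1/2$ in total variation. Let the two solutions share all the noise except the sizes of these jumps. At each such jump we can reduce their distance $u$ to $(u-2\varepsilon)_+$ with probability at least $1/2$. Condition on the first $m=\lceil r/\varepsilon\rceil$ jump times, and suppose they lie in $[0,s]$, which has positive probability. If $s$ is small, Lemma \ref{basic}(2) shows that between these times a distance $u\le r$ grows by more than $\varepsilon$ with probability at most $1/2$. The solutions therefore meet with conditional probability at least $4^{-m}$, which proves \eqref{doeblin}.

Now let Assumption D hold. We define $\Pi_{x,y}$ on successive unit intervals. Equal points move together. For distinct points we couple the next endpoints maximally and fill in conditionally independent bridges. By Lemma \ref{basic}(1), $\E|X_n-Y_n|\le|x-y|/2+A'$ for some $A'>0$. Let $1-\eta$ be the supremum in \eqref{doeblin} for $r=4A'$. Following \cite{HM}, put
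\[
V(x,y)=\mathbf 1_{x\ne y}\Big(1+\frac{\eta|x-y|}{6A'}\Big).
\]
If $0<|x-y|\le4A'$, then $\E V(X_n,Y_n)\le1-\eta/2$. If $|x-y|>4A'$, then $\E|X_n-Y_n|\le\frac34|x-y|$. In both cases $\E V(X_n,Y_n)\le(1-c)V(x,y)$, and so
\begin{equation}\label{tv}
\Pi_{x,y}(X_k\ne Y_k)\le Ce^{-ck}(1+|x-y|)\,.
\end{equation}
By Lemma \ref{moments}, $\E D_{k+1}\le Ce^{-ck}|x-y|+C\,\Pi_{x,y}(X_k\ne Y_k)^{1/2}$ for $p=\infty$. Thus Assumption C holds for every $p$. The converse is part of Lemma \ref{moments}.

Assumption C implies \eqref{old} by Corollary \ref{cor}(1), whose proof does not use the present theorem. It remains to derive Assumption D from (N1) and \eqref{old}. Let $Q$ be the law of the path from $y$ that is steered on $[0,1]$ to a solution from $x$. Then $H(Q|\PP_y)\le C|x-y|^2$ and $W_{1,L^1}(Q,\PP_x)\le C|x-y|$. As $\alpha$ is quadratic near zero, \eqref{old} gives
\[
\int_0^TW_1(\delta_xp_t,\delta_yp_t)\,dt\le C\sqrt T\,|x-y|,\qquad T\ge1,
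\]
for $|x-y|\le1$, and then for all $x,y$ by the triangle inequality. Let $\kappa_t=\sup_{x\ne y}W_1(\delta_xp_t,\delta_yp_t)/|x-y|$, which is locally bounded by Lemma \ref{basic}(2). Averaging the inequality $W_1(\delta_xp_T,\delta_yp_T)\le\kappa_{T-t}W_1(\delta_xp_t,\delta_yp_t)$ over $t$, we get $\kappa_T\le CT^{-1/2}\sup_{t\le T}\kappa_t$. Hence $\kappa$ is bounded, and then $\kappa_T\to0$. Finally, $|\varphi_n(x)-\varphi_n(y)|\le\kappa_n|x-y|+C_n$.
\end{proof}

\section{Bounds on currents in the path space}\label{s4}

In this section $a<\infty$. A \emph{current} over $P=\PP_x$ is a finite measure $J$ on $\DD\times\DD$ whose first and second marginals have densities $j_1,j_2$ with respect to $P$. We put $\dv J:=j_1-j_2$. For a function $\ell\ge0$ on $\DD\times\DD$, let $J[\ell]$ be the sum of the densities of the two marginals of $\ell J$. We say that $J$ has \emph{range} $R$ if $\sup_kD_k\le R$ holds $J$-almost everywhere. Norms of functions on $\DD$ are taken in $L^2(P)$.

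For a coupling $\pi$, let $\B_k(\pi)$ denote the $k$-th summand on the left hand side of \eqref{main2}. We will use the elementary inequality
\begin{equation}\label{pairs}
\Big(\sum_i\ell_i-R\Big)_+^2\le2\sum_{i<j}\ell_i\ell_j\qquad\text{for }\ell_i\in[0,R].
\end{equation}
Indeed, if $S=\sum\ell_i\ge R$, then the right hand side is $S^2-\sum\ell_i^2\ge S(S-R)$.

The next lemma is a non-local counterpart of the comparison between $W_2$ and the $\dot H^{-1}$ norm, cf.\ \cite{Peyre}.

\begin{lemma}\label{follow}
Let $f$ be a probability density with respect to $P$, and let $J$ be a current of range $R$ with $\dv J=f-1$. Then there is a coupling $\pi$ of $P$ and $fP$ such that $\B_k(\pi)\le12\|J[D_k]\|_2^2$ for all $k$.
\end{lemma}

\begin{proof}
Write $J(d\gamma,d\gamma')=P(d\gamma)J(\gamma,d\gamma')$ and put $v=1+j_1=f+j_2$. Consider the Markov chain $(Z_n)$ on $\DD$ with $Z_0\sim fP$ which, when at $\gamma$, stops with probability $1/v(\gamma)$ and moves according to the sub-probability kernel $J(\gamma,\cdot)/v(\gamma)$. By induction, the occupation density of $Z_0,\dots,Z_n$ is at most $f+j_2=v$. So the chain stops almost surely, and its final position $Z_*$ has density at most $1$. Therefore $Z_*\sim P$, the total occupation density equals $v$, and the intensity measure of the moves equals $J$. Let $\pi$ be the law of $(Z_*,Z_0)$.

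For $h\ge0$ let $Gh(\gamma)=\E_\gamma\sum_nh(Z_n)/v(Z_n)=\E_\gamma h(Z_*)$. If $h$ is bounded, each partial sum $u$ of this series is bounded and satisfies $vu\le h+Ju$. Hence
\[
\int vu^2dP\le\int hu\,dP+\int u(\gamma)u(\gamma')\,dJ\le\int hu\,dP+\frac12\int(j_1+j_2)u^2dP .
\]
Since $v-(j_1+j_2)/2=(1+f)/2$, monotone convergence gives $\|Gh\|_{L^2((1+f)P)}\le2\|h\|_2$ for all $h\ge0$.

Fix $k$. Let $h_1,h_2$ be the marginal densities of $D_kJ$, let $\ell_n=D_k(Z_n,Z_{n+1})$, and let $S=\sum\ell_n$, so that $D_k(Z_*,Z_0)\le S$. By the Markov property,
\[
\E[S|Z_0]=Gh_1(Z_0),\qquad\E[S\,h(Z_*)]=\int h_2\,Gh\,dP,\qquad\E\sum_{m<n}\ell_m\ell_n=\int h_2\,Gh_1\,dP .
\]
Using \eqref{pairs}, we see that each of $\E[S|Z_0]$, $\E[S|Z_*]$ and $(S-R)_+$ has second moment at most $4\|J[D_k]\|_2^2$. It remains to note that $\theta(r)\le r^2$.
\end{proof}

\subsection{A bounded time interval}

Take $\delta\in(0,1]$ and $r>0$ with $r^2\ge4C_0\delta$, and put $\rho:=2r+e^{L\delta}(r+a)$. Define $\tau_0=0$ and
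\[
\tau_{i+1}=\inf\Big\{t\ge\tau_i:\sup_{\tau_i\le s\le t}|\gamma_s-\varphi_{s-\tau_i}(\gamma_{\tau_i})|\ge r\Big\}.
\]
We call $\tau_1,\tau_2,\dots$ the \emph{exits} of $\gamma$, and let $\dep(\gamma)$ be the number of exits in $[0,\delta]$. By Lemma \ref{basic}(1) and the strong Markov property, $P(\tau_{i+1}-\tau_i\le s|\F_{\tau_i})\le s/(4\delta)$ for $s\le\delta$. Comparison with independent uniform variables on $[0,4\delta]$ gives
\begin{equation}\label{exits}
P(\tau_{i+j}-\tau_i\le s\,|\,\F_{\tau_i})\le\frac1{j!}\Big(\frac{s}{4\delta}\Big)^j,\qquad s\le\delta .
\end{equation}

We define a Markov kernel $K$ on paths over $[0,\delta]$. If $\dep(\gamma)=i+1$, it keeps $\gamma$ up to $\tau_i$ and continues with a solution conditioned to have no further exit in $[0,\delta]$. If $\dep(\gamma)=0$, it samples from $P(\,\cdot\,|\dep=0)$. Let $K^*$ denote the action of $K$ on densities with respect to $P$.

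\begin{lemma}\label{tree}
The kernel $K$ moves paths by at most $\rho$ in the uniform norm, and
\begin{equation}\label{Kj}
(K^*)^j\mathbf 1_{\{\dep\ge j\}}\le3^{-j}/j!\,,\qquad j\ge1 .
\end{equation}
Every centred $\F_\delta$-measurable $\psi\in L^2(P)$ is the divergence of a current $J^0$ on paths over $[0,\delta]$ which is carried by pairs at uniform distance at most $\rho$ and satisfies $\|J^0[1]\|_2\le C\|\psi\|_2$.
\end{lemma}

\begin{proof}
At an exit, the deviation from the flow line is at most $r+a$. So if $\dep(\gamma)=i+1$, then on $[\tau_i,\delta]$ the path $\gamma$ stays within $r+e^{L\delta}(r+a)$ of $\varphi_{\cdot-\tau_i}(\gamma_{\tau_i})$, while the new path stays within $r$ of it. Two paths without exits are within $2r$ of each other. This proves the first claim.

On $\{\dep=i\}$, the left hand side of \eqref{Kj} equals $P(\dep=i+j|\F_{\tau_i})/P(\dep=i|\F_{\tau_i})$. By \eqref{exits} this is at most $\frac43\,4^{-j}/j!$, which proves \eqref{Kj}.

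The operator $K_0^*u:=K^*(u\mathbf 1_{\{\dep\ge1\}})$ has norm at most $1$ on $L^1$ and at most $1/3$ on $L^\infty$. Hence its norm on $L^2$ is at most $3^{-1/2}$. Let
\[
u_\pm=\sum_{n\ge0}(K_0^*)^n\psi_\pm,\qquad J_\pm(d\gamma,d\gamma')=u_\pm(\gamma)P(d\gamma)K(\gamma,d\gamma').
\]
The second marginal density of $J_\pm$ is $u_\pm-\psi_\pm$ plus a multiple of $\mathbf 1_{\{\dep=0\}}$. Comparing total masses, we find that the multiple is $\int\psi_\pm dP/P(\dep=0)$, which is the same for both signs. Take for $J^0$ the sum of $J_+$ and the transpose of $J_-$.
\end{proof}

\subsection{General case}

Call $R$ \emph{admissible} if there are $C,\kappa>0$ such that, for all $x$, every centred $\F_1$-measurable $\psi\in L^2(\PP_x)$ is the divergence of a current $J$ of range $R$ with
\begin{equation}\label{adm}
\|J[1]\|_2\le C\|\psi\|_2,\qquad\|J[D_j]\|_2\le Ce^{-\kappa j}\|\psi\|_2\quad(j\ge1).
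\end{equation}
It is enough to solve the divergence equation approximately. We write $\Delta_j\psi=\E[\psi|\F_j]-\E[\psi|\F_{j-1}]$.

\begin{lemma}\label{iterate}
Let $\varepsilon_j\ge0$ satisfy $\sum_je^{\kappa j}\varepsilon_j\le1/2$. Suppose that for all $x$ and $\psi$ as above there is a current $J$ of range $R$ which satisfies \eqref{adm} and $\|\Delta_j(\psi-\dv J)\|_2\le\varepsilon_j\|\psi\|_2$ for all $j$. Then $R$ is admissible.
\end{lemma}

\begin{proof}
Consider any centred $\psi$ with $\|\psi\|_*:=\sum_ke^{\kappa k}\|\Delta_k\psi\|_2<\infty$. Given the path up to time $k-1$, apply the hypothesis to $\Delta_k\psi$ as a function of the future. Attach the given past to both paths of each pair, and integrate over the past. Summing over $k$, we obtain a current $J$ of range $R$ with
\[
\|J[1]\|_2\le C\|\psi\|_*,\qquad\|J[D_j]\|_2\le Ce^{-\kappa j}\|\psi\|_*,\qquad\|\psi-\dv J\|_*\le\tfrac12\|\psi\|_* .
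\]
Repeat this with $\psi-\dv J$ in place of $\psi$, and add up all the resulting currents.
\end{proof}

\begin{proposition}\label{general}
Under Assumption C, all sufficiently large $R$ are admissible.
\end{proposition}

\begin{proof}
Take $J^0$ from Lemma \ref{tree} with $\delta=1$, and continue each pair $(\gamma,\gamma')$ according to $\Pi_{\gamma_1,\gamma'_1}$. The resulting current $J^1$ has the same $\F_1$-measurable marginal densities $j_1,j_2$ as $J^0$. In particular $\dv J^1=\psi$. If $h$ is the first marginal density of $D_jJ^1$, then the Cauchy--Schwarz inequality and \eqref{C2} give
\[
\int h^2dP\le\int j_1(\gamma)\,D_j^2\,dJ^1\le Ce^{-2cj}\int j_1(\gamma)\,dJ^0=Ce^{-2cj}\|j_1\|_2^2 .
\]
The second marginal is treated in the same way. Hence $\|J^1[D_j]\|_2\le Ce^{-cj}\|\psi\|_2$.

Let $E_j$ be the set of pairs for which $j$ is the first index with $D_j>R$. Let $J$ be the restriction of $J^1$ to the complement of $\bigcup_jE_j$. It has range $R$, and $\psi-\dv J=\sum_j\psi_j$ with $\psi_j=\dv(\mathbf 1_{E_j}J^1)$. By the last part of Assumption C, $\psi_j$ is $\F_j$-measurable. Also $|\psi_j|\le J^1[D_j]/R$. Therefore
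\[
\|\Delta_i(\psi-\dv J)\|_2\le\sum_{j\ge i}\|\psi_j\|_2\le CR^{-1}e^{-ci}\|\psi\|_2 .
\]
For large $R$, Lemma \ref{iterate} applies with $\kappa=c/2$.
\end{proof}

\subsection{Elliptic case}

Now suppose that (N1) and Assumption D hold. To lower the range, we join two solutions by a chain of short moves, in the spirit of the method of canonical paths \cite{DS}. Fix $\delta\le1/2$, $r$ and $\rho$ as above. In this subsection the constants may depend on them.

\begin{lemma}\label{chain}
For each $n\ge2$ there are $m$ and $M$ with the following property. Whenever $|z-z'|\le\rho$, there exist random paths $Z_0,\dots,Z_m$ and an event $E$ such that:
\begin{enumerate}
\item $Z_0\sim\PP_z$, $Z_m\sim\PP_{z'}$, and $\PP(E^c)\le Ce^{-cn}$ with $C,c$ independent of $n$. The functions $\PP(E|Z_0)$ and $\PP(E|Z_m)$ depend only on the paths up to time $n$.
\item $\PP(Z_i\in\cdot\,,E)\le M\,\PP_z$ for $i<m$.
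\item On $E$, all the paths agree on $[n,\infty)$. Two consecutive paths are either uniformly within $r$, or they are uniformly within $\rho+2r$ and agree outside an interval of length $2\delta$. The last two are within $\rho+2r$ and agree outside $[0,\delta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: one half of the chain.} Let $X$ be a solution from $z'$ and let $\bar X$ be an independent solution from $z$. Put $s_i=i\varepsilon$ for $0\le i\le I$, where $\varepsilon\le\delta$ and $s_I=n-1$. Let $Y^i$ be equal to $\bar X$ on $[0,s_i]$ and steered to $X$ on $[s_i,n]$. Put $Y^{-1}=X$. The steering drifts $h^i$ satisfy $\E\sup|h^i|^2\le C_n$, uniformly in $\varepsilon$.

From time $s_i$ on, $Y^{i-1}$ and $Y^i$ solve the same equation. It is driven by the noise of $X$, and its drift field $b(y)-(y-X_t)/(n-t)$ is still one-sided Lipschitz with constant $L$. Using this equation, let $Y^{i,1}$ be equal to $Y^i$ up to time $s_i$ and steered to $Y^{i-1}$ on $[s_i,s_i+\varepsilon]$. Denote the new steering drift by $v^i$. For $\lambda\in[0,1]$, define $Y^{i,\lambda}$ in the same way but with the given process $\lambda v^i$ as the additional drift, so that $Y^{i,0}=Y^i$. For an integer $l$, consider the sequence of moves
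\[
Y^{i-1}\to Y^{i,1}\to Y^{i,1-1/l}\to\dots\to Y^{i,0}=Y^i,\qquad i=0,\dots,I .
\]
Apply Lemma \ref{basic}(2) to $(Y^{i,\lambda}_t-X_t)/(n-t)$. It shows that all these paths meet $X$ at time $n$, and that their additional drifts are bounded in $L^2(dt\otimes\PP)$. Hence, by \eqref{girs},
\begin{equation}\label{ent}
H(\operatorname{Law}(Y^{i,\lambda})|\PP_z)\le C_{n,\varepsilon}\,.
\end{equation}

\emph{Step 2: the sizes of the moves.} For $i\ge1$, the paths $Y^{i-1}$ and $Y^{i,1}$ agree outside $[s_{i-1},s_i+\varepsilon]$. On $[s_{i-1},s_i]$ we have $Y^{i,1}=\bar X$. On this interval, let $V$ solve \eqref{sde} from $\bar X_{s_{i-1}}$ with the noise of $X$. Lemma \ref{basic}(2) gives $\E\sup|V-Y^{i-1}|^2\le C_n\varepsilon^2$. The processes $V$ and $\bar X$ are conditionally independent solutions from the same point. By \eqref{exits}, with probability $1-O(\varepsilon^2)$ they have at most one exit between them, counting from time $s_{i-1}$. In that case they are within $\rho$, as in Lemma \ref{tree}. Thus $|Y^{i,1}-Y^{i-1}|\le\rho+r$ on $[s_{i-1},s_i]$ with probability at least $1-C_n\varepsilon^2$.

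Lemma \ref{basic}(1) also gives $\E|Y^{i,1}_{s_i}-Y^{i-1}_{s_i}|^2\le C_n\varepsilon$. So by Lemma \ref{basic}(2), the distance grows by more than $r$ during $[s_i,s_i+\varepsilon]$ with probability at most $C_n\varepsilon^2$. For $i=0$, the two paths agree outside $[0,\varepsilon]$, their initial distance is at most $\rho$, and it grows by more than $r$ with probability at most $C\varepsilon$. The total probability of failure over all $i$ is at most $C_n\varepsilon$. We fix $\varepsilon$ so that this is at most $e^{-n}$.

Next, $\E\sup|Y^{i,\lambda}-Y^{i,\lambda'}|^2\le C_{n,\varepsilon}|\lambda-\lambda'|^2$ by Lemma \ref{basic}(2). The probability that one of the remaining moves exceeds $r$ is therefore at most $C_{n,\varepsilon}/l$. We fix $l$ so that this is at most $e^{-n}$.

Finally, by \eqref{ent}, the density of $\operatorname{Law}(Y^{i,\lambda})$ with respect to $\PP_z$, evaluated at $Y^{i,\lambda}$, exceeds $M$ with probability at most $(C_{n,\varepsilon}+1)/\log M$. We fix $M$ so that this happens somewhere along the sequence with probability at most $e^{-n}$.

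\emph{Step 3: joining two halves.} By \eqref{tv}, we can couple the noises of solutions $X$ from $z$ and $X'$ from $z'$ on $[0,n-1]$ so that $\PP(X_{n-1}\ne X'_{n-1})\le Ce^{-cn}$. After time $n-1$ we drive both by the same fresh noise. Apply Steps 1 and 2 separately to $X$ and to $X'$, with a common independent $\bar X$. The path $Y^I$ depends only on $\bar X$, on the position of the target at time $n-1$, and on the later noise. So on $\{X_{n-1}=X'_{n-1}\}$ the two sequences end in the same path. Follow the first forwards and the second backwards. Let $E$ be the event that $X_{n-1}=X'_{n-1}$ and that none of the failures in Step 2 occurs in either sequence. This event is determined by time $n$, and (1)--(3) follow.
\end{proof}

\begin{proposition}\label{elliptic}
Under (N1) and Assumption D, every $R$ as in Theorem \ref{thr} is admissible.
\end{proposition}

\begin{proof}
We have $\rho\to a$ as $r,\delta\to0$. So we can choose $r\le R$ and then $\delta$, with $1/\delta$ an integer, such that $(\rho+2r)(2\delta)^{1/p}\le R$.

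First let $\psi$ be centred and $\F_\delta$-measurable, and take $J^0$ from Lemma \ref{tree}. For each pair $(\gamma,\gamma')$, apply Lemma \ref{chain} with $z=\gamma_\delta$ and $z'=\gamma'_\delta$. Attach $\gamma$ in front of $Z_0,\dots,Z_{m-1}$ and $\gamma'$ in front of $Z_m$, and call the resulting paths $\widehat Z_i$. Define
\[
J=\int\sum_{i<m}\PP\big((\widehat Z_i,\widehat Z_{i+1})\in\cdot\,,E\big)\,J^0(d\gamma,d\gamma').
\]
By Lemma \ref{chain}, this current has range $R$, its pairs agree after time $n+\delta$, and $J[1]\le2mM\,J^0[1]$. Its divergence telescopes. Hence $(\psi-\dv J)P$ is the $J^0$-integral of
\[
\PP(\widehat Z_0\in\cdot\,,E^c)-\PP(\widehat Z_m\in\cdot\,,E^c).
\]
The functions $\PP(E^c|Z_0)$ and $\PP(E^c|Z_m)$ have $L^2$ norms at most $\PP(E^c)^{1/2}$. By Minkowski's inequality, $\|\psi-\dv J\|_2\le Ce^{-cn}\|\psi\|_2$ with $C,c$ independent of $n$. This remainder is $\F_{n+\delta}$-measurable.

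Now let $\psi$ be centred and $\F_1$-measurable. Split it into $1/\delta$ martingale differences and apply the above to each of them, conditionally on its past. We get a current $J$ of range $R$ with $\|J[1]\|_2\le C_n\|\psi\|_2$, whose pairs agree after time $n+1$. Its remainder is $\F_{n+1}$-measurable and has norm at most $Ce^{-cn}\|\psi\|_2$. For large $n$, Lemma \ref{iterate} applies with $\kappa=1/(n+1)$ and $\varepsilon_j=Ce^{-cn}\mathbf 1_{j\le n+1}$.
\end{proof}

\section{Proofs of the transportation inequalities}\label{s5}

The function $\theta$ is convex, $\theta(\sqrt{\cdot}\,)$ is concave, and $\theta(\lambda r)\le\max(\lambda,\lambda^2)\theta(r)$. Given couplings $\pi_1,\dots,\pi_n$ with matching marginals, consider the Markov chain $X^0,\dots,X^n$ with $(X^{k-1},X^k)\sim\pi_k$. We call the law of $(X^0,X^n)$ their \emph{composition}.

\begin{lemma}\label{glue}
Let $\pi$ be the composition of $\pi_1,\dots,\pi_n$, and let $w_k>0$ satisfy $\sum w_k\le1$. Then $\B_j(\pi)\le C_R\sum_k\B_j(\pi_k)/w_k$.
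\end{lemma}

\begin{proof}
Let $d_k=D_j(X^{k-1},X^k)$, so that $D_j(X^0,X^n)\le\sum d_k$. For $r_k\ge0$ we have
\begin{equation}\label{conv}
\theta\Big(\sum r_k\Big)\le\sum w_k\theta(r_k/w_k)\le\sum\theta(r_k)/w_k\,.
\end{equation}
By the Markov property, $\E[d_k|X^0]=\E[\E[d_k|X^{k-1}]|X^0]$ and $\E[d_k|X^n]=\E[\E[d_k|X^k]|X^n]$. Jensen's inequality and \eqref{conv} thus bound the two conditional terms of $\B_j(\pi)$.

For the remaining term put $\ell_k=d_k\wedge R$. Then
\[
\Big(\sum d_k-R\Big)_+\le\Big(\sum\ell_k-R\Big)_++\sum(d_k-R)_+\,,
\]
and the last sum is handled by \eqref{conv}. For $k<l$, the Markov property gives
\[
\E\,\ell_k\ell_l=\E\big[\E[\ell_k|X^k]\,\E[\ell_l|X^{l-1}]\big]\le C_R\big(\B_j(\pi_k)\B_j(\pi_l)\big)^{1/2},
\]
because $r^2\le C_R\theta(r)$ on $[0,R]$. We conclude by \eqref{pairs} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{step}
Suppose that Assumption C holds. Let $q$ be an $\F_1$-measurable probability density with respect to $P=\PP_x$, and let $h=H(qP|P)$.
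\begin{enumerate}
\item Some coupling of $P$ and $qP$ satisfies $\E D_j\le Ce^{-cj}\alpha^{-1}(h)$ for all $j$.
\item If $a<\infty$ and $R$ is admissible, some coupling $\pi$ of $P$ and $qP$ satisfies $\B_j(\pi)\le Ce^{-cj}h$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We extend a coupling on $[0,1]$ to all times as follows. If the two paths coincide on $[0,1]$, they continue together. Otherwise they continue according to $\Pi$.

(1) Extend a maximal coupling on $[0,1]$. By \eqref{C}, $\E D_j\le Ce^{-cj}\int(1+\omega_1)|q-1|\,dP$. Now apply Lemma \ref{pinsker}.

(2) We first remove the large values of $q$, using the kernel $K$ with $\delta=1$. Sample $\gamma$ from $qP$. If $q(\gamma)\le2$, leave it unchanged. If $i!<q(\gamma)\le(i+1)!$ with $i\ge2$, apply $K^{i+1}$, which moves $\gamma$ by at most $(i+1)\rho$. After extension this gives a coupling $\pi'$ of $qP$ with a measure $\widetilde qP$.

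We have $\theta(i+1)\le C\log i!$ for $i\ge2$, and $h=\int(q\log q-q+1)\,dP$. By Jensen's inequality, the concavity of $\theta(\sqrt{\cdot}\,)$ and \eqref{C2},
\[
\B_j(\pi')\le3\,\E\theta(D_j)\le Ce^{-cj}\int_{\{q>2\}}q\log q\,dP\le Ce^{-cj}h .
\]

Write $\widetilde q=q\mathbf 1_{\{q\le2\}}+u$, so that $\int u\,dP=\int_{\{q>2\}}q\,dP\le Ch$. On $\{\dep\ge1\}$ we have $u\le\sum_{i\ge2}3^{-i-1}$ by \eqref{Kj}. On $\{\dep=0\}$ the function $u$ is constant, and hence at most $4/3$. Consequently
\[
\|\widetilde q-1\|_2^2\le2\int_{\{q\le2\}}(q-1)^2dP+2P(q>2)+2\int u^2dP\le Ch .
\]
As $R$ is admissible, Lemma \ref{follow} gives a coupling $\pi''$ of $P$ and $\widetilde qP$ with $\B_j(\pi'')\le Ce^{-cj}h$. Compose $\pi''$ with $\pi'$ and use Lemma \ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{thr}]
We change the law on one unit interval at a time, as in the tensorization arguments of \cite{Marton,DGW}. We may assume that $Q=f\PP_{x,T}$ has finite entropy. Let $n=\lceil T\rceil$, $f_k=\E_x[f|\F_k]$ and $Q_k=f_k\PP_x$. Then $Q_0=\PP_x$, and $Q_n$ restricts to $Q$ on $[0,T]$.

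The measures $Q_{k-1}$ and $Q_k$ agree on $\F_{k-1}$. Given a past that ends at $z$, their futures have the laws $\PP_z$ and $q\PP_z$, where $q=f_k/f_{k-1}$ depends only on the next unit interval. Let $H_k$ be the mean of $H(q\PP_z|\PP_z)$ over the past. By the chain rule, $\sum_kH_k=H(Q|\PP_{x,T})$. Let $\pi_k$ be the coupling of $Q_{k-1}$ and $Q_k$ which keeps the past and couples the futures by Lemma \ref{step}. Under $\pi_k$ we have $D_j=0$ for $j<k$. Let $\pi$ be the composition of $\pi_1,\dots,\pi_n$.

If we use Lemma \ref{step}(1), then the concavity of $\alpha^{-1}$ gives
\[
\E_\pi D_j\le C\sum_{k\le j}e^{-c(j-k)}\alpha^{-1}(H_k).
\]
Choose $c'$ so that the weights $w_i=c'Ce^{-ci}$, $i\ge0$, sum to one. By convexity, $\alpha(c'\E_\pi D_j)\le\sum_{k\le j}w_{j-k}H_k$. Summing over $j$ gives \eqref{main1}.

If we use Lemma \ref{step}(2), then $\B_j(\pi_k)\le Ce^{-c(j-k)}H_k$ for $k\le j$. Lemma \ref{glue}, with weights proportional to $e^{-c|j-k|/2}$, yields
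\[
\B_j(\pi)\le C\sum_{k\le j}e^{-c(j-k)/2}H_k .
\]
Sum over $j$ and restrict the paths to $[0,T]$, which by Jensen's inequality does not increase the costs. This proves \eqref{main2} for every admissible $R$. Theorem \ref{main}(2) now follows from Proposition \ref{general}. Theorem \ref{thr} follows from Theorem \ref{equiv} and Proposition \ref{elliptic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $H=H(Q|\PP_{x,T})$ and $n=\lceil T\rceil$.

(1) The $L^1$ distance is at most $\sum_kD_k$. By \eqref{main1} and convexity, $n\alpha(cW_{1,L^1}/n)\le H$. Moreover $T\le n\le2T$.

(2) Only Assumption D is needed here. A maximal coupling bounds a Wasserstein distance by $\int w\,d|Q-P|$, where $w$ is the distance to a fixed point. So by Lemma \ref{pinsker} it suffices to check $\Lambda$-boundedness. For $\delta_xp_T$ take $w=|X_T-\varphi_T(x)|$ and use Lemma \ref{moments}. For an invariant measure, note that $\limsup_t|\varphi_t(x)|\le C$ by Assumption D. Apply the reverse Fatou lemma to $\int p_t(e^{\lambda|\cdot|}\wedge M)\,d\mu$ as $t\to\infty$, and then let $M\to\infty$. This shows that $|\cdot|$ is $\Lambda$-bounded under $\mu$. For \eqref{log} take $w=\max_{k\le n}\omega_k$. Then $\log\E e^{\lambda w}\le\log n+C+\Lambda(C\lambda)$, so $w/\log(3+T)$ is $\Lambda$-bounded by Jensen's inequality.

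(3) The first term in \eqref{main2} gives $W_{1,L^\infty}\le R+\theta^{-1}(CH)$. This proves \eqref{unif} when $H\ge1$. Let $F$ be bounded, measurable and $1$-Lipschitz for the uniform norm. Taking for $Q$ the law conditioned on a one-sided deviation event, we get
\[
\PP_x(|F-\E_xF|>R+r)\le2e^{-\theta(r)/C}.
\]
Hence $\log\E_xe^{\lambda(F-\E_xF)}\le C\lambda^2$ for $|\lambda|\le c$. If $H\le1$, the entropy inequality with $\lambda=\pm c\sqrt H$ gives $|\E_QF-\E_xF|\le C\sqrt H$. The Kantorovich--Rubinstein duality holds for lower semicontinuous metrics on Polish spaces \cite[Theorem 1.14]{Vil}, and the uniform metric on the Skorokhod space is such a metric. Thus $\theta(W_{1,L^\infty})\le W_{1,L^\infty}^2\le CH$.

(4) By the same conditioning argument, it suffices to show that $\theta(|\E_QF-\E_xF|)\le CH$. In the first case this follows from (3). In the second case, convexity of $F$ gives
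\[
\E_xF-\E_QF\le\E\big[F(X)-F(\E[Y|X])\big]\le\E\Big(\sum_k\E[D_k|X]^2\Big)^{1/2},
\]
and the same holds with $X$ and $Y$ exchanged. Since $\theta$ is convex and $\theta(\sqrt{\cdot}\,)$ is subadditive, \eqref{main2} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We take $x=0$ and write $P=\PP_{0,T}$.

(1) Let $T=1$ and choose $\varepsilon>0$ with $a-2\varepsilon>R$. Put
\[
E_1=\Big\{\sup_{t\le s}|\gamma_t|\ge a-\varepsilon\Big\},\qquad E_0=\Big\{\sup_{t\le s}|\gamma_t|\le\varepsilon\Big\}.
\]
As $s\to0$, both $P(E_1)$ and $P(E_0^c)$ equal $s+o(s)$. For $\eta\in(0,1)$ let $Q=(1-\eta)P+\eta P(\,\cdot\,|E_0)$. Bounding the entropy by the $\chi^2$-divergence, we get $H(Q|P)\le\eta^2s+o(s)$. Under any coupling, $D_1\ge a-2\varepsilon$ with probability at least $P(E_1)-Q(E_0^c)=\eta s+o(s)$. So \eqref{main2} would force $\theta(a-2\varepsilon-R)\le C\eta$ for all $\eta$, which is impossible.

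(2) Let $g=2^k$ on $\{2^k\le g_\infty<2^{k+1}\}$ for $k\ge0$, and $g=0$ elsewhere. Let $T=1/\nu(g_\infty\ge2^k)$, and let $Q$ be $P$ conditioned to have no jump of size at least $2^k$. Then $H(Q|P)=1$. Under any coupling, $X$ has such a jump with probability $1-1/e$, while all the jumps of $Y$ are at most $2^{k-1}$. On this event $\sup|X-Y|\ge2^{k-2}$. Letting $k\to\infty$ contradicts \eqref{main2} and \eqref{unif}. If $\nu(g_\infty\ge r)=e^{-r}$, then $2^k=\log T$, which proves the last claim.

(3) Take $d=2$, no jumps, $b(x)=(x_1-x_1^3,-x_2)$ and
\[
\sigma(x)=\operatorname{diag}\big((1-2|x_1|)_+,\ (x_1-\tfrac12)_+\wedge1\big).
\]
This drift is dissipative at infinity. With positive probability the first coordinate passes $1/2$, and from then on it increases deterministically to $1$. On this event the second coordinate is an Ornstein--Uhlenbeck process whose diffusion coefficient tends to $1/2$, so it is unbounded. Hence $\E_0\sup_{t\le T}|X^2_t|\to\infty$. On the other hand, $Q=P(\,\cdot\,|X^1_T\le0)$ has entropy at most $\log2$ by symmetry, and under $Q$ the second coordinate vanishes on $[0,T]$. Thus \eqref{unif} fails.
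\end{proof}

\end{document}
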